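\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{quoteA}{Theorem \ref{thmMain}}
\newtheorem*{quoteB}{Theorem \ref{thmDiscrete}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{On constructing inaccessible pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wilkes's theorem that a finitely generated pro-$p$ group need not be accessible. The splittings of our group are read off from a presentation, and the only computation takes place among the affine maps of a finite ring. We also show that two generators suffice, and recover Wilkes's corresponding theorem for residually $p$-finite discrete groups.
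\end{abstract}

\section{Introduction}

Many structure theorems are proved by cutting an object into pieces, cutting the pieces again, and studying what is left when no further cut is possible. Such an argument needs a guarantee that the cutting stops. When the objects are groups and the cuts are splittings over finite subgroups, this guarantee is called accessibility.

\begin{defn}
A discrete group $G$ is {\em accessible} if the finite reduced graphs of groups with finite edge groups and fundamental group $G$ have a bounded number of edges.
\end{defn}

Wall \cite{Wall} conjectured that every finitely generated group is accessible. This was confirmed by Linnell \cite{Linnell} when the finite subgroups have bounded order, and by Dunwoody \cite{Dun85} for finitely presented groups, before Dunwoody \cite{Dun93} found a counterexample to the general statement.

Graphs of groups also make sense for pro-$p$ groups \cite{Ribes}, with one complication: the vertex groups need not embed in the fundamental group. When they do, the graph of groups is called proper. Wilkes \cite{Wilkes} defined accessibility for pro-$p$ groups using proper graphs of groups, proved an analogue of Linnell's theorem, and as his main result built a pro-$p$ version of Dunwoody's counterexample. His construction, the only earlier one we know of, has since been used in pro-$p$ JSJ theory \cite[Example 7.4]{Zal} and in graph theory \cite{KM}.

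Wilkes prescribes finite vertex groups, assembles his group from them by inverse limits along retractions, and must then prove properness. For this he needs a theorem on inverse limits of graphs of groups, a theorem on collapsing subgraphs \cite[Propositions 2.6 and 2.8]{Wilkes}, and finite quotients into which the vertex groups inject. We work in the opposite order. We define the group first and take the vertex groups to be subgroups of it, so that properness is automatic. All that is left to check is that a certain sequence of commutators is non-trivial.

In Section \ref{secPaths} we recall the definitions and explain how to read a splitting from a presentation. In Section \ref{secMain} we prove the main theorem, \cite[Theorem 4.4]{Wilkes}. The proof uses nothing about graphs of pro-$p$ groups beyond their definition.

\begin{quoteA}
For every prime $p$ there is an inaccessible pro-$p$ group generated by three elements.
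\end{quoteA}

In Section \ref{secDiscrete} we pass to a dense subgroup to recover \cite[Theorem 5.1]{Wilkes}.

\begin{quoteB}
For every prime $p$ there is an inaccessible, residually $p$-finite discrete group generated by three elements.
\end{quoteB}

One extra relation lowers the number of generators to two in both theorems.

\section{Proper graphs of groups from presentations}\label{secPaths}

Fix a prime $p$. Morphisms of pro-$p$ groups are continuous, generation of a pro-$p$ group is topological, and $[a,b]=aba^{-1}b^{-1}$. We refer to \cite[Chapter 6]{Ribes} for general graphs of pro-$p$ groups, since we need only paths.

\begin{defn}
A {\em path of pro-$p$ groups}
\begin{equation}\label{path}
\begin{tikzcd}
G_1 \ar[dash]{r}{K_1} & G_2 \ar[dash]{r}{K_2} & \cdots \ar[dash]{r}{K_{n}} & G_{n+1}
\end{tikzcd}
\end{equation}
consists of pro-$p$ groups $G_i$ and $K_i$, with embeddings of each $K_i$ in $G_i$ and in $G_{i+1}$. A family of morphisms $\nu_i\colon G_i\to H$ to a pro-$p$ group is {\em compatible} if $\nu_i$ and $\nu_{i+1}$ agree on $K_i$ for $1\le i\le n$. The {\em fundamental pro-$p$ group} of \eqref{path} is a pro-$p$ group $\Pi$ with a compatible family $\iota_i\colon G_i\to\Pi$ such that every compatible family has the form $\nu_i=\phi\iota_i$ for a unique morphism $\phi\colon\Pi\to H$.
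\end{defn}

\begin{defn}[\cite{Wilkes}]
A graph of pro-$p$ groups is {\em proper} if its vertex groups inject into its fundamental pro-$p$ group. It is {\em reduced} if the group of each edge that is not a loop is a proper subgroup of both adjacent vertex groups. A pro-$p$ group is {\em inaccessible} if it is the fundamental pro-$p$ group of finite, proper, reduced graphs of pro-$p$ groups with finite edge groups and arbitrarily many edges.
\end{defn}

It is well known that a finite graph of pro-$p$ groups becomes proper when its groups are replaced by their images in the fundamental group; see for instance \cite[Section 2]{CZ}. The next proposition is that observation in the language of presentations.

\begin{prop}\label{propSplit}
Let $J$ be the pro-$p$ completion of a discrete group $\Lambda$ given by a presentation with generating set $S=S_1\cup\dots\cup S_{n+1}$. Suppose that
\begin{enumerate}[(i)]
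\item for each $s\in S$, the indices $i$ with $s\in S_i$ are consecutive; and
\item each relator is a word in the elements of a single $S_i$.
\end{enumerate}
Let $G_i$ and $K_i$ be the closed subgroups of $J$ generated by the images of $S_i$ and of $S_i\cap S_{i+1}$ respectively. Then the path \eqref{path} is proper, and its fundamental pro-$p$ group is $J$.
\end{prop}

\begin{proof}
Write $\bar w$ for the image in $J$ of a word $w$, and let $\nu_i\colon G_i\to H$ be a compatible family. For $s\in S_i$ put $f(s)=\nu_i(\bar s)$. By (i) and compatibility, this does not depend on $i$. By (ii) any relator $w$ is a word in some $S_i$, so $f(w)=\nu_i(\bar w)=1$. Thus $f$ defines a homomorphism $\Lambda\to H$, and hence a morphism $\phi\colon J\to H$. It agrees with $\nu_i$ on the generators of $G_i$, so on all of $G_i$. It is the only such morphism because the $G_i$ generate $J$. Therefore $J$ is the fundamental pro-$p$ group, and the maps $\iota_i$ are the inclusions, which are injective.
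\end{proof}

\section{An inaccessible pro-$p$ group on three generators}\label{secMain}

\subsection{Introduction}

The mechanism behind the example is Dunwoody's \cite{Dun93}. Each vertex group along a path is generated by the preceding edge group and some new elements, and all the new elements lie in one finitely generated group at the far end. From Wilkes \cite[Section 4.2]{Wilkes} we take the lamplighter group as the source of the new elements $h_i$, the elementary abelian edge groups, and the commutator recursion for the elements $k_i$. We keep only those relations which make the group finitely generated and the edge groups finite abelian. In particular we do not ask the vertex groups to be finite, and we never need to identify them.

\subsection{Definition of the group}

Let $\Lambda$ be the discrete group with generators $t$ and $h_i,k_i$ $(i\ge0)$, subject to the following relations for all $i\ge1$:
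\begin{gather}
h_i=th_{i-1}t^{-1},\tag{A$_i$}\\
k_i=[h_i,k_{i-1}],\tag{B$_i$}\\
h_0,\dots,h_i,k_i\text{ commute pairwise and have trivial $p$th powers.}\tag{C$_i$}
\end{gather}
Let $J$ be the pro-$p$ completion of $\Lambda$. We use the same letters for the generators and their images. By (A$_i$) and (B$_i$), both $\Lambda$ and $J$ are generated by $t$, $h_0$ and $k_0$.

\subsection{Non-triviality}

We detect the commutators $k_i$ with units of the form $1+x$, a device which goes back to Magnus \cite{Magnus}.

\begin{prop}\label{propNontriv}
For every $n\ge1$, the element $k_n$ is non-trivial in $J$.
\end{prop}

\begin{proof}
Choose a power $q>n$ of $p$ and consider the finite commutative ring
\[R=\F_p[x_0,\dots,x_{q-1}]/(x_0^2,\dots,x_{q-1}^2).\]
Read the subscripts of the variables modulo $q$, and put $m_i=x_0x_1\cdots x_i$ for all $i\ge0$. Let $t$ act on $R$ as the ring automorphism $x_j\mapsto x_{j+1}$, and set
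\[h_i(r)=(1+x_i)r,\qquad k_i(r)=r+m_i\qquad(r\in R,\ i\ge0).\]
The elements of $R$ with constant term $1$ form a multiplicative group $U$ of order $|R|/p$. The permutations $r\mapsto u\,t^j(r)+c$, with $u\in U$ and $c\in R$, form a group $W=R\rtimes(U\rtimes\langle t\rangle)$ containing $t$ and all the $h_i$ and $k_i$. Since $t$ has order $q$, this is a finite $p$-group.

We check the relations in $W$. Relation (A$_i$) holds because $t(1+x_{i-1})=1+x_i$. The conjugate $h_jk_ih_j^{-1}$ is translation by $(1+x_j)m_i$, so
\[[h_j,k_i]\text{ is translation by }x_jm_i=
\begin{cases} m_{i+1}&\text{if }j=i+1,\\ 0&\text{if }j\le i.\end{cases}\]
The first case gives (B$_{i+1}$). The second gives (C$_i$), since the $h_j$ commute with one another, $(1+x_j)^p=1+x_j^p=1$, and $pm_i=0$.

We thus have a homomorphism $\Lambda\to W$, and hence a morphism $J\to W$. It sends $k_n$ to translation by $m_n$, and $m_n\neq0$ because $n<q$.
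\end{proof}

\subsection{Conclusion}\label{subsecConc}

Fix $n\ge1$ and cover the generating set of $\Lambda$ by the sets
\begin{align*}
S_i&=\{h_0,\dots,h_i,\ k_{i-1},\ k_i\}\qquad(1\le i\le n),\\
S_{n+1}&=\{t\}\cup\{h_j\mid j\ge0\}\cup\{k_j\mid j\ge n\}.
\end{align*}
Once $h_j$ occurs in one of these sets, it occurs in all later ones. For $1\le j\le n$ the generator $k_j$ occurs exactly in $S_j$ and $S_{j+1}$. Every other generator occurs just once. The relations (B$_i$) and (C$_i$) with $i\le n$ involve only $S_i$, and all other relations involve only $S_{n+1}$. So Proposition \ref{propSplit} expresses $J$ as the fundamental pro-$p$ group of a proper path \eqref{path} with $n$ edges.

Each edge group $K_i=\langle h_0,\dots,h_i,k_i\rangle$ is finite and abelian by (C$_i$). Each vertex group $G_i$, including $G_{n+1}$, is non-abelian: it contains $h_i$ and $k_{i-1}$, whose commutator $k_i$ is non-trivial by Proposition \ref{propNontriv}. Hence no edge group equals a vertex group, and the path is reduced. As $n$ was arbitrary, $J$ is inaccessible. This proves the main theorem.

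\begin{theorem}\label{thmMain}
For every prime $p$ there is an inaccessible pro-$p$ group generated by three elements.
\end{theorem}

\begin{rmk}[Two generators suffice]
Add the relation $h_0=k_0^p$ to $\Lambda$, so that $t$ and $k_0$ generate. This relation involves only $S_1$, so we need only recheck Proposition \ref{propNontriv}. Take instead
\[R=\F_p[y_0,\dots,y_{q-1}]/(y_0^{p+1},\dots,y_{q-1}^{p+1}),\qquad x_j=y_j^p,\qquad t(y_j)=y_{j+1}.\]
We still have $x_j^2=0$ and $m_n\ne0$, so the same formulae satisfy the old relations in a finite $p$-group $W$, with $k_n\neq 1$. Let $\mu\in W$ be multiplication by $1+y_0$. It commutes with $h_1$, and also with $k_0$ because $y_0m_0=0$. Hence $[h_1,k_0\mu]=k_1$ and $(k_0\mu)^p=\mu^p=h_0$. The only old relation involving $k_0$ is (B$_1$), so all the relations hold once $k_0$ is replaced by $k_0\mu$.
\end{rmk}

\begin{rmk}
The groups $F_n$ and $E_n$ in Section 4.3 of the arXiv version of \cite{Wilkes} cannot, as presented there, take the place of $W$. In $F_n$ with $n\ge3$, the generator $h_{p^2}$ commutes with $k_1$ and $h_p$, hence with $k_2=[k_1,h_p]$. This forces $k_3=[k_2,h_{p^2}]=1$, and the same happens in $E_n$. The group $W$ avoids this collapse because $h_j$ does not commute with $k_i$ for any $j$ with $i<j<q$.
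\end{rmk}

\section{A residually $p$-finite discrete example}\label{secDiscrete}

Let $\Gamma$ be the image of $\Lambda$ in $J$, that is, the quotient of $\Lambda$ by the intersection of its normal subgroups of $p$-power index. Then $\Gamma$ is residually $p$-finite, and every homomorphism from $\Lambda$ to a residually $p$-finite group factors through $\Gamma$. To see that $\Gamma$ is inaccessible we use two classical facts.
\begin{enumerate}[(a)]
\item A group acting on a tree without inversions and with trivial edge stabilisers is the free product of a free group and some of the vertex stabilisers \cite[Section I.5.4]{Serre}.
\item A free product of residually $p$-finite groups is residually $p$-finite. So is any group with a residually $p$-finite normal subgroup of $p$-power index \cite{Gruenberg}.
\end{enumerate}

Fix $n$ and keep the notation of Section \ref{subsecConc}. Let $\Gamma_i$ be the subgroup of $\Gamma$ generated abstractly by $S_i$. The finite group $K_i$ lies in $\Gamma_i\cap\Gamma_{i+1}$, so we may form the discrete fundamental group $\Delta$ of
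\[\begin{tikzcd}
\Gamma_1 \ar[dash]{r}{K_1} & \Gamma_2 \ar[dash]{r}{K_2} & \cdots \ar[dash]{r}{K_{n}} & \Gamma_{n+1}.
\end{tikzcd}\]
This path is reduced, since its edge groups are abelian and its vertex groups are not. The inclusions induce a homomorphism $\pi\colon\Delta\to\Gamma$, which we claim is an isomorphism. As in the proof of Proposition \ref{propSplit}, sending each $s\in S_i$ to its image in the vertex group $\Gamma_i$ defines a homomorphism $\sigma\colon\Lambda\to\Delta$. It is surjective, and $\pi\sigma$ is the quotient map $\Lambda\to\Gamma$.

Choose a homomorphism $\psi$ from $\Gamma$ to a finite $p$-group which is injective on each of $K_1,\dots,K_n$. The normal subgroup $N=\ker(\psi\pi)$ acts on the Bass--Serre tree of $\Delta$ with trivial edge stabilisers. By (a), it is a free product of infinite cyclic groups and subgroups of conjugates of the $\Gamma_i$. All these factors are residually $p$-finite, so by (b) the same holds for $N$ and then for $\Delta$. Therefore $\sigma$ factors through $\Gamma$, which means that $\ker(\pi\sigma)\le\ker\sigma$. Since $\sigma$ and $\pi\sigma$ are surjective, $\pi$ is an isomorphism. As $n$ was arbitrary, we obtain the following.

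\begin{theorem}\label{thmDiscrete}
For every prime $p$ there is an inaccessible, residually $p$-finite discrete group generated by three elements.
\end{theorem}

The argument is unchanged if the relation $h_0=k_0^p$ is added to $\Lambda$, so two generators suffice here as well.

\end{document}
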